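\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the a priori estimates for free boundary MHD]{A Short Proof of the A Priori Estimates for\\ Free Boundary Incompressible Ideal MHD}
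\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a priori estimate of Hao and Luo for the free boundary incompressible ideal MHD equations under the Taylor sign condition. The energies and the dependence of the time interval on the data are unchanged. The main step is to divide the material derivative of the total pressure by the total pressure. The Leibniz rule then replaces the projection formulas and all estimates for derivatives of the second fundamental form. The proof uses only integration by parts and Sobolev inequalities of integer order. It applies in every dimension $n\gs2$ and at every order $m\gs n/2+2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equations of incompressible ideal magnetohydrodynamics (MHD)
\begin{equation}\label{mhd}
 D_tv+\nb P=\frac1{4\pi}B\cdot\nb B,\qquad D_tB=B\cdot\nb v,\qquad \dv v=\dv B=0
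\end{equation}
in a moving bounded domain $\Om_t\subset\R^n$, $0\ls t\ls T$. Here $v$ is the velocity, $B$ is the magnetic field, $D_t=\D_t+v\cdot\nb$, and $P=p+\frac1{8\pi}|B|^2$ is the sum of the fluid and magnetic pressures. The free boundary $\Ga_t=\D\Om_t$ has outer unit normal $N$ and moves with normal velocity $v\cdot N$. On it we impose
\begin{equation}\label{bc}
 P=\text{const},\qquad B\cdot N=0.
\end{equation}
This includes the conditions $p=0$, $|B|=\text{const}$, $B\cdot N=0$ of Hao and Luo \cite{HL14}. A solution is called smooth if the $\Ga_t$ form a smooth family of embedded hypersurfaces and $v,B,P$ are smooth up to the boundary. At the initial time we assume the Taylor sign condition
\begin{equation}\label{taylor}
 a:=-\nb_NP>0\quad\text{on }\Ga_0 .
\end{equation}

For $B=0$ these are the free boundary Euler equations, which are ill-posed without the sign condition \cite{Ebin}. With it, Christodoulou and Lindblad \cite{CL00} proved a priori estimates that depend on the domain only through a few geometric quantities. Existence for flows with vorticity was proved in \cite{L05,CS07}.

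Hao and Luo \cite{HL14} carried the estimates of \cite{CL00} over to \eqref{mhd}, and Hao \cite{H17} added a vacuum magnetic field. Gu and Wang \cite{GW19} obtained estimates and existence for an initially flat slab, using Lagrangian coordinates and Alinhac's good unknowns. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} and Hao and Yang \cite{HY26} proved well-posedness at much lower regularity than we consider. They use fractional elliptic estimates for domains close to a reference domain. The energy in \cite{HY26} is of the same type as in \cite{HL14}, and its boundary terms are estimated by differentiating a graph representation of $\Ga_t$ four times.

Our aim is a short and self-contained proof of the main theorem of \cite{HL14}. We first recall its energies. Repeated indices are summed, $\nb^rf$ is the tensor of all Cartesian derivatives of order $r$, and $(\curl u)_{ij}=\D_iu_j-\D_ju_i$. Let $\iota(t)$ be the largest number such that $(x,s)\mapsto x+sN(x)$ is injective on $\Ga_t\times(-\iota(t),\iota(t))$. Fix $0<d_0<\iota(0)$ and a smooth cutoff $0\ls\eta\ls1$ with $\eta(d)=1$ for $d<d_0/4$ and $\eta(d)=0$ for $d>d_0/2$. In $\Om_t$ put
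\[
 d=\dist(\cdot,\Ga_t),\qquad \nu=-\eta(d)\nb d,\qquad q_{ij}=\delta_{ij}-\nu_i\nu_j,
\]
\[
 Q(\alpha,\beta)=q_{i_1j_1}\cdots q_{i_rj_r}\,\alpha_{i_1\cdots i_r}\beta_{j_1\cdots j_r}.
\]
On $\Ga_t$ we have $\nu=N$ and $Q(\alpha,\beta)=\Pi\alpha\cdot\Pi\beta$, where $\Pi$ projects every index onto the tangent space. The energies are $E_0=\int_{\Om_t}(\frac12|v|^2+\frac1{8\pi}|B|^2)\,dx$ and, for $r\gs1$,
\begin{align}\label{Er}
 E_r={}&\int_{\Om_t}\Big(Q(\nb^rv_i,\nb^rv_i)+\frac1{4\pi}Q(\nb^rB_i,\nb^rB_i)\Big)dx\notag\\
 &+\int_{\Om_t}\Big(|\nb^{r-1}\curl v|^2+\frac1{4\pi}|\nb^{r-1}\curl B|^2\Big)dx
 +\int_{\Ga_t}Q(\nb^rP,\nb^rP)\,\frac{dS}a .
\end{align}
For $r=1$ the last integral is zero, because $\Pi\nb P=0$.

Fix $n\gs2$ and an integer $m\gs n/2+2$. With $\theta$ the second fundamental form of $\Ga_0$, set
\[
 E=\sum_{r=0}^mE_r,\qquad \K(0)=\max\big(\norm{\theta}_{L^\infty(\Ga_0)},1/\iota(0)\big),\qquad \E(0)=\norm{1/a}_{L^\infty(\Ga_0)},
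\]
and let $\Lambda$ be any number such that
\[
 \K(0)+\E(0)+E(0)+\vol\Om_0+\norm{\eta'}_{L^\infty}\ls\Lambda .
\]
We prove a differential inequality under a priori assumptions, and then remove the assumptions.

\begin{theorem}\label{thm.diff}
There is a constant $C=C(n,m,\Lambda)$ with the following property. If a smooth solution of \eqref{mhd}--\eqref{taylor} satisfies
\begin{equation}\label{apriori}
 E(t)\ls3E(0),\qquad \min_{\Ga_t}a\gs\frac1{3\E(0)},\qquad \iota(t)\gs\frac23\iota(0)
\end{equation}
at some time $t$, then at that time $|dE/dt|\ls CE$, and $|D_ta|\ls Ca$ on $\Ga_t$.
\end{theorem}

\begin{theorem}\label{thm.main}
There is a continuous nonincreasing function $\T>0$, depending only on $n$ and $m$, such that every smooth solution of \eqref{mhd}--\eqref{taylor} on $[0,T]$ with $T\ls\T(\Lambda)$ satisfies
\begin{equation}\label{conclusion}
 \sum_{r=0}^mE_r(t)\ls2\sum_{r=0}^mE_r(0),\qquad \min_{\Ga_t}a\gs\frac1{2\E(0)},\qquad \iota(t)\gs\frac34\iota(0)
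\end{equation}
for $0\ls t\ls T$.
\end{theorem}

The case $n\in\{2,3\}$, $m=n+1$ gives the main theorem of \cite{HL14}, which is Theorem 1.3 in the arXiv version. As in that paper, the cutoff is a fixed part of the definition of $E_r$. If $d_0$ is a fixed fraction of $\iota(0)$ and $\eta$ is a rescaling of a fixed profile, then $\norm{\eta'}_{L^\infty}\ls C\K(0)$. The time then depends only on $\K(0)$, $\E(0)$, $E(0)$ and $\vol\Om_0$. We need no assumption on the topology of $\Om_0$, and $p$ and $|B|$ need not be separately constant on the boundary.

The difficult term in $dE_m/dt$ is $\Pi\nb^mD_tP$. It must be bounded in $L^2(\Ga_t)$, although the equations only put $\Delta D_tP$ in $H^{m-2}(\Om_t)$. In \cite{CL00,HL14} such projections are expanded in terms of the second fundamental form and its covariant derivatives, which are then estimated from the pressure one order at a time. We instead write $D_tP=wP$ near $\Ga_t$, with $P$ normalized to vanish there. Since $P$ and $\Pi\nb P$ are zero on $\Ga_t$, the two highest derivatives of $w$ drop out of $\Pi\nb^m(wP)$. This gains the missing derivative (Lemma \ref{lem.div}). The only geometric quantity left to control is $\iota(t)$, and we do this by following pairs of boundary points (Lemma \ref{lem.reach}). Thus we need no Lagrangian metric, no derivatives of the curvature, no fractional spaces and no induction over the energies. No elliptic regularity theorem is quoted.

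Several ingredients come from earlier work. The energies and the cancellation in Section \ref{sec.energy} are those of \cite{CL00,HL14}. Lemmas \ref{lem.divcurl} and \ref{lem.rellich} are versions of \cite[Lemma 5.5 and Proposition 5.8]{CL00}, and we prove them in full. The Els\"asser variables \cite{El50} are used for this problem in \cite{IPTT}, where $P$ is also viewed as a defining function of the boundary. The supremum of $|D_tP/P|$ occurs in Lindblad's linearized estimates \cite{L05}. The two-point formula for $\iota$ is Federer's \cite{F59}, and Andrews \cite{A12} followed a similar two-point quantity along mean curvature flow. What we add is the use of the quotient $D_tP/P$ at all orders in place of the boundary calculus, and the direct closing argument of Section \ref{sec.close}.

Section \ref{sec.ref} rewrites the equations and bounds $v$ and $B$ by the energy. Section \ref{sec.P} treats $P$ and $D_tP$. Theorems \ref{thm.diff} and \ref{thm.main} are proved in Sections \ref{sec.energy} and \ref{sec.close}. Appendix \ref{app.A} states the classical facts that we quote. Appendix \ref{app.B} is not needed for the main theorem. It shows that the two intermediate theorems of \cite{HL14} follow from the same identities.

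\section{Reformulation in Els\"asser Variables}\label{sec.ref}

We subtract a constant from $P$ so that $P=0$ on the boundary, and we often drop the subscript $t$. Then
\begin{equation}\label{Pbdry}
 P=0,\qquad \nb P=-aN,\qquad \dot P:=D_tP=0\qquad\text{on }\Ga .
\end{equation}
The volume of $\Om$ is constant in time. The constraints on $B$ need only be imposed at $t=0$. Indeed, the second equation in \eqref{mhd} gives $D_t\dv B=0$. It also says that $B$ is pushed forward by the flow of $v$, so $B$ stays tangent to $\Ga$.

Put $b=B/\sqrt{4\pi}$, $z^\pm=v\pm b$, $z=(z^+,z^-)$, and $L^\pm=\D_t+z^\mp\cdot\nb=D_t\mp b\cdot\nb$. Then \eqref{mhd} becomes
\begin{equation}\label{els}
 L^\pm z^\pm+\nb P=0,\qquad \dv z^\pm=0,
\end{equation}
and taking the divergence gives
\begin{equation}\label{DeltaP}
 \Delta P=-\D_iz^-_j\,\D_jz^+_i .
\end{equation}
Since $b$ is divergence free and tangent to $\Ga$, the transport formulas read
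\begin{equation}\label{transport}
 \frac d{dt}\int_\Om F\,dx=\int_\Om L^\pm F\,dx,\qquad
 \frac d{dt}\int_\Ga F\,dS=\int_\Ga(D_tF+Fq_{ij}\D_iv_j)\,dS .
\end{equation}
By \eqref{Pbdry}, \eqref{els} and \eqref{transport}, the energy $E_0=\frac14\int_\Om|z|^2dx$ is conserved. For $r\gs1$ we have $E_r=I_r+J_r$, where
\[
 I_r=\frac12\sum_\pm\int_\Om\big(Q(\nb^rz_i^\pm,\nb^rz_i^\pm)+|\nb^{r-1}\curl z^\pm|^2\big)dx,\qquad
 J_r=\int_\Ga Q(\nb^rP,\nb^rP)\frac{dS}a .
\]

We use the notation
\[
 \norm f_k^2=\sum_{j=0}^k\int_\Om|\nb^jf|^2dx,\qquad [f]_k^2=\sum_{j=0}^k\int_\Ga|\nb^jf|^2dS,\qquad [f]_{-1}=0 .
\]
Note that $[f]_k$ includes normal derivatives. Until the end of Section \ref{sec.energy} we assume \eqref{apriori}. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\ls C(n,m,\Lambda)Y$. The Sobolev inequalities \eqref{trace}--\eqref{sobG} of Appendix \ref{app.A} hold with such constants.

\begin{lemma}\label{lem.nu}
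Whenever $\iota\gs2d_0/3$, the field $\nu$ is smooth and
\[
 |\nb\nu|\ls C_n\big(\norm{\eta'}_{L^\infty}+1/\iota\big),\qquad
 |D_t\nu|\ls C_n\big(1+d_0\norm{\eta'}_{L^\infty}\big)\norm{\nb v}_{L^\infty(\Om)} .
\]
\end{lemma}

\begin{proof}
On the support of $\nu$ we have $d\ls d_0/2\ls3\iota/4$. By Lemma \ref{lem.geom}, $d$ is smooth there and $|\nb^2d|\ls C_n/\iota$, which gives the first bound. Let $\bar x=x-d\nb d$ be the point of $\Ga$ nearest to $x$. The normal velocity of $\Ga$ is $v\cdot N$, so $\D_td=-v(\bar x)\cdot\nb d$, that is,
\[
 D_td=(v(x)-v(\bar x))\cdot\nb d .
\]
Since $|v(x)-v(\bar x)|\ls d\norm{\nb v}_{L^\infty}$, we get $|D_td|\ls d_0\norm{\nb v}_{L^\infty}$ and $|\nb D_td|\ls C_n\norm{\nb v}_{L^\infty}$. The second bound now follows from $D_t\D_id=\D_iD_td-\D_iv\cdot\nb d$.
\end{proof}

\begin{lemma}\label{lem.divcurl}
For a vector field $u$ and $r\gs1$, we have pointwise
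\[
 |\nb^ru|^2\ls C_{n,r}\big(Q(\nb^ru_i,\nb^ru_i)+|\nb^{r-1}\curl u|^2+|\nb^{r-1}\dv u|^2\big).
\]
\end{lemma}

\begin{proof}
Rotate the axes so that $q=\operatorname{diag}(1,\dots,1,1-|\nu|^2)$ at the given point. The first term on the right then controls all derivatives of order $r$ that contain no $\D_n$. The identities $\D_nu_i=\D_iu_n+(\curl u)_{ni}$ for $i<n$ and $\D_nu_n=\dv u-\sum_{i<n}\D_iu_i$ remove the factors $\D_n$ one at a time.
\end{proof}

Lemma \ref{lem.divcurl}, together with \eqref{DeltaP} and \eqref{algebra}, gives
\begin{equation}\label{zbound}
 \norm z_m^2+\norm{\Delta P}_{m-1}\lesssim E\lesssim1 .
\end{equation}
Since $\Om_0$ contains a ball of radius $\iota(0)$, we have $d_0<\iota(0)\lesssim1$. Hence \eqref{sobO} and Lemma \ref{lem.nu} yield
\begin{equation}\label{sup}
 |z|+|\nb z|+|\nb\nu|+|D_t\nu|+|L^\pm\nu|\lesssim1\quad\text{in }\overline\Om .
\end{equation}

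\section{The Estimates of the Total Pressure}\label{sec.P}

We need a single elliptic inequality, which comes from Rellich's identity.

\begin{lemma}\label{lem.rellich}
If $f\in C^\infty(\overline\Om)$ vanishes on $\Ga$ and $1\ls r\ls m$, then
\[
 \norm f_r+[f]_r\ls C\Big(\norm{\Delta f}_{r-1}+\sum_{k=1}^r[\Pi\nb^kf]_0\Big),
\]
where $C$ depends only on $n$, $m$ and upper bounds for $1/\iota$, $\vol\Om$ and $|\nb\nu|$.
\end{lemma}

\begin{proof}
Let $g=\nb^{r-1}f$, $G_{ij}=Q(\D_ig,\D_jg)$ and $V_i=2G_{ij}\nu_j-G_{jj}\nu_i$. The terms $\pm2\nu_jQ(\D_ig,\D_i\D_jg)$ cancel in $\dv V$, so
\[
 |\dv V|\ls C\big(|\Delta g||\nb g|+|\nb g|^2\big).
\]
On $\Ga$ we have $G_{jj}-G_{ij}N_iN_j=|\Pi\nb^rf|^2$, and hence $V\cdot N=G_{jj}-2|\Pi\nb^rf|^2$. The divergence theorem therefore bounds $\int_\Ga G_{jj}\,dS$ by the right side of
\begin{equation}\label{rellich}
 [\nb^rf]_0^2\ls C\big([\Pi\nb^rf]_0^2+\norm{\Delta f}_{r-1}^2+\norm{\nb^rf}_0^2\big).
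\end{equation}
If $r=1$, then $G_{jj}=|\nb f|^2$. If $r\gs2$, Lemma \ref{lem.divcurl} with $u=\nb f$ gives $|\nb^rf|^2\ls C(G_{jj}+|\nb^{r-2}\Delta f|^2)$, and $[\Delta f]_{r-2}\ls C\norm{\Delta f}_{r-1}$ by \eqref{trace}. This proves \eqref{rellich} in both cases. Next, by Green's formula,
\[
 \norm{\nb^rf}_0^2=\int_\Ga g\cdot\nb_Ng\,dS-\int_\Om g\cdot\Delta g\,dx\ls[f]_{r-1}[\nb^rf]_0+\norm f_{r-1}\norm{\Delta f}_{r-1}.
\]
Combining this with \eqref{rellich} and Young's inequality, we obtain
\[
 \norm f_r+[f]_r\ls C\big([\Pi\nb^rf]_0+\norm{\Delta f}_{r-1}+\norm f_{r-1}+[f]_{r-1}\big).
\]
The lemma follows by induction, since $[f]_0=0$ and $\norm f_0\ls C\norm{\Delta f}_0$ by \eqref{trace}.
\end{proof}

Take $f=P$. By \eqref{sobG}, for $1\ls k\ls m$ we have $[\Pi\nb^kP]_0^2\ls J_k\max_\Ga a\lesssim[P]_m$. Lemma \ref{lem.rellich} and \eqref{zbound} then give $\norm P_m+[P]_m\lesssim1+[P]_m^{1/2}$. Using \eqref{sobG} once more, we conclude that
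\begin{equation}\label{Pbound}
 \norm P_m+[P]_m+\norm{\nb P}_{C^{1/2}(\Ga)}+\norm{\nb^2P}_{C^{1/2}(\Ga)}\lesssim1 .
\end{equation}
So $P$ is a defining function for $\Ga$ with controlled derivatives, and we may divide by it.

\begin{lemma}\label{lem.div}
If $f\in C^\infty(\overline\Om)$ vanishes on $\Ga$ and $1\ls r\ls m$, then
\[
 [\Pi\nb^rf]_0\lesssim[f]_{r-1}\qquad\text{and}\qquad [f]_r\lesssim\norm{\Delta f}_{r-1}.
\]
\end{lemma}

\begin{proof}
Since $P=0$ and $\nb P\ne0$ on $\Ga$, we can write $f=wP$ near $\Ga$, with $w$ smooth up to $\Ga$. The size of the neighborhood plays no role. Let $\odot$ denote the symmetrized tensor product. By the Leibniz rule and \eqref{Pbdry}, on $\Ga$ we have
\begin{equation}\label{leibniz}
 \nb^rf=-ra\,N\odot\nb^{r-1}w+A_r,\qquad A_r=\sum_{j=2}^r\binom rj\nb^jP\odot\nb^{r-j}w .
\end{equation}
The product inequality in \eqref{sobG} and \eqref{Pbound} give
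\[
 [A_r]_0\lesssim\sum_{j=2}^r[\nb^jP]_{m-j}\,[\nb^{r-j}w]_{j-2}\lesssim[w]_{r-2}.
\]
Symmetric tensors correspond to homogeneous polynomials, and $\alpha\mapsto N\odot\alpha$ corresponds to multiplication by a nonzero linear form. This map is therefore injective. By rotation invariance, $|\alpha|\ls C_{n,r}|N\odot\alpha|$ for symmetric $\alpha$ of order $r-1$. As $1/a\lesssim1$, \eqref{leibniz} implies
\begin{equation}\label{pointwise}
 |\nb^{r-1}w|\lesssim|\nb^rf|+|A_r|,\qquad |\Pi\nb^rf|\ls|A_r|\qquad\text{on }\Ga,
\end{equation}
where the second inequality holds because $\Pi N=0$. The first gives $[w]_{r-1}\lesssim[f]_r+[w]_{r-2}$, and so $[w]_{r-1}\lesssim[f]_r$ by induction. The second then gives
\[
 [\Pi\nb^rf]_0\lesssim[w]_{r-2}\lesssim[f]_{r-1}.
\]
Inserting this in Lemma \ref{lem.rellich}, we get $[f]_r\lesssim\norm{\Delta f}_{r-1}+[f]_{r-1}$. The remaining claim follows by induction from $[f]_0=0$.
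\end{proof}

\begin{lemma}\label{lem.Pdot}
We have $[\Pi\nb^r\dot P]_0\lesssim1$ for $1\ls r\ls m$, and $|D_ta|\lesssim1$ on $\Ga$.
\end{lemma}

\begin{proof}
Apply $D_t$ to \eqref{DeltaP} and use $[D_t,\D_i]=-\D_iv\cdot\nb$. This gives
\begin{equation}\label{DeltaPdot}
 \Delta\dot P=\Delta v\cdot\nb P+2\,\D_iv_j\,\D_i\D_jP-D_t\big(\D_iz_j^-\,\D_jz_i^+\big).
\end{equation}
By \eqref{zbound}, \eqref{Pbound} and \eqref{algebra}, $D_tz^\pm=\pm b\cdot\nb z^\pm-\nb P$ is bounded in $H^{m-1}(\Om)$, and so $D_t\nb z$ is bounded in $H^{m-2}(\Om)$. Each term in \eqref{DeltaPdot} is thus the product of a factor bounded in $H^{m-1}(\Om)$ and a factor bounded in $H^{m-2}(\Om)$. Since $\dot P=0$ on $\Ga$, Lemma \ref{lem.div} and \eqref{algebra} yield
\[
 [\Pi\nb^r\dot P]_0\lesssim[\dot P]_{m-1}\lesssim\norm{\Delta\dot P}_{m-2}\lesssim1 .
\]
By \eqref{sobG} this also bounds $|\nb\dot P|$ on $\Ga$. Finally $a=|\nb P|$ on $\Ga$, so
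\[
 |D_ta|\ls|D_t\nb P|\ls|\nb\dot P|+|\nb v||\nb P|\lesssim1 .\qedhere
\]
\end{proof}

\section{The Energy Estimates of All Orders}\label{sec.energy}

\begin{proof}[Proof of Theorem \ref{thm.diff}]
Let $1\ls r\ls m$. We begin with the interior part $I_r$. Applying $\nb^r$ to \eqref{els}, we get
\begin{equation}\label{diffeq}
 L^\pm\nb^rz_i^\pm+\D_i\nb^rP=O(R_r),\qquad R_r=\sum_{j=1}^r|\nb^jz||\nb^{r+1-j}z| .
\end{equation}
Antisymmetrizing in $i$ and one derivative index removes the pressure, so $L^\pm\nb^{r-1}\curl z^\pm=O(R_r)$. By \eqref{sobO} and \eqref{zbound},
\[
 \norm{R_r}_0\lesssim\sum_{j=1}^r\norm{\nb^jz}_{m-j}\norm{\nb^{r+1-j}z}_{j-1}\lesssim1 .
\]
We now use \eqref{transport} and $z^++z^-=2v$, and then integrate by parts using $\dv v=0$:
\begin{align}\label{dI}
 \frac{dI_r}{dt}&=-2\int_\Om Q(\nb^rv_i,\D_i\nb^rP)\,dx+O(1)\notag\\
 &=-2\int_\Ga Q(N_i\nb^rv_i,\nb^rP)\,dS+O(1).
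\end{align}
The terms in which $L^\pm$ or $\D_i$ falls on the coefficients of $Q$ are $O(1)$ by \eqref{zbound}, \eqref{sup} and \eqref{Pbound}.

For the boundary part $J_r$, apply $\nb^r$ to $\dot P=\D_tP+v\cdot\nb P$ and use $\nb P=-aN$. On $\Ga$ this gives
\[
 D_t\nb^rP=aN_i\nb^rv_i+\nb^r\dot P+O(S_r),\qquad S_r=\sum_{j=1}^{r-1}|\nb^jv||\nb^{r+1-j}P| .
\]
By \eqref{sobG}, \eqref{trace}, \eqref{zbound} and \eqref{Pbound},
\[
 [S_r]_0\lesssim\sum_{j=1}^{r-1}[\nb^jv]_{m-1-j}[\nb^{r+1-j}P]_{j-1}\lesssim\norm v_m[P]_m\lesssim1 .
\]
When we differentiate $J_r$ by \eqref{transport}, the derivatives of $1/a$, of the coefficients of $Q$ and of $dS$ contribute $O([P]_r^2)=O(1)$, by Lemma \ref{lem.Pdot} and \eqref{sup}. The tensor $\nb^r\dot P$ enters only through $Q(\nb^r\dot P,\nb^rP)=\Pi\nb^r\dot P\cdot\Pi\nb^rP$, which is controlled by Lemma \ref{lem.Pdot}. Therefore
\begin{equation}\label{dJ}
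 \frac{dJ_r}{dt}=2\int_\Ga Q(N_i\nb^rv_i,\nb^rP)\,dS+O(1).
\end{equation}
The integrals in \eqref{dI} and \eqref{dJ} cancel. Since $E_0$ is constant, $|dE/dt|\lesssim1$.

It remains to note that $a$ and $E$ are bounded below. By \eqref{apriori}, \eqref{sobG}, Lemma \ref{lem.div} and \eqref{zbound},
\[
 1\lesssim a\lesssim[P]_m\lesssim\norm{\Delta P}_{m-1}\lesssim E .
\]
Hence $|dE/dt|\lesssim E$, and $|D_ta|\lesssim a$ by Lemma \ref{lem.Pdot}.
\end{proof}

\section{Closing the A Priori Assumptions}\label{sec.close}

Theorem \ref{thm.diff} will improve the first two bounds in \eqref{apriori}. For the third we use Federer's formula (Lemma \ref{lem.geom}):
\begin{equation}\label{federer}
 \frac1{\iota(t)}=\sup_{x\ne y\in\Ga_t}|\kappa(x,y)|,\qquad \kappa(x,y)=\frac{2(y-x)\cdot N(x)}{|y-x|^2}.
\end{equation}

\begin{lemma}\label{lem.reach}
For a smooth solution, $\iota(t)$ is continuous. There is $\tau=\tau(n,m,\Lambda)>0$ such that if \eqref{apriori} holds on $[0,t]$ and $t\ls\tau$, then $\iota(t)\gs\frac34\iota(0)$.
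\end{lemma}

\begin{proof}
Let $x$ and $y$ move with the fluid, starting from $x_0,y_0\in\Ga_0$. The numerator and denominator of $\kappa$ are smooth in $(t,x_0,y_0)$ and vanish to second order at $x_0=y_0$, and so do their time derivatives. The denominator is comparable to $|x_0-y_0|^2$. Thus $d\kappa/dt$ is bounded uniformly in $x_0,y_0$, by a constant depending on the solution. By \eqref{federer}, $\iota$ is continuous.

For the uniform estimate, let $\delta>0$ be small in terms of $n,m,\Lambda$, and let $t\ls\tau:=\delta^3$. Take distinct points $x,y\in\Ga_t$.

Suppose first that $|x-y|\gs\delta$, and follow both points back to time $0$. By \eqref{sup}, $v$ and $D_tN$ are bounded. The two points therefore stay at least $\delta/2$ apart, and $|d\kappa/dt|\lesssim\delta^{-2}$. Hence
\begin{equation}\label{far}
 |\kappa(x,y)|\ls1/\iota(0)+C\delta .
\end{equation}

Suppose now that $|x-y|<\delta$. By Lemma \ref{lem.geom}, the segment from $x$ to $y$ projects to a curve in $\Ga_t$ of length at most $2\delta$. So there is a unit speed geodesic $\gamma:[0,2\delta]\to\Ga_t$ that starts at $x$ and passes through $y$. The vector $\gamma''$ is normal to $\Ga_t$, and differentiating $P(\gamma)=0$ twice gives
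\[
 \gamma''=-\nb^2P(\gamma',\gamma')\,\frac{\nb P}{|\nb P|^2}.
\]
By \eqref{Pbound} and the lower bound on $a$, it follows first that $|\gamma''|\lesssim1$, and then that $|\gamma''(s)-\gamma''(0)|\lesssim s^{1/2}$. Taylor's formula now gives
\[
 |\gamma(s)-x|=s+O(s^2),\qquad \kappa(x,\gamma(s))=\gamma''(0)\cdot N(x)+O(\delta^{1/2}),\qquad 0<s\ls2\delta .
\]
The point $y'=\gamma(2\delta)$ therefore satisfies $|x-y'|\gs\delta$ and $\kappa(x,y)=\kappa(x,y')+O(\delta^{1/2})$, and \eqref{far} applies to the pair $x,y'$.

Together the two cases give $1/\iota(t)\ls1/\iota(0)+C\delta^{1/2}$. Since $\iota(0)\lesssim1$, the right side is at most $4/(3\iota(0))$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Decrease $\tau$ so that $e^{C\tau}\ls2$, where $C$ is the constant of Theorem \ref{thm.diff}, and let $T\ls\tau$. Consider the set of $t\in[0,T]$ such that \eqref{apriori} holds on $[0,t]$. It contains $0$ and is closed. If $t$ belongs to it, we integrate the inequalities of Theorem \ref{thm.diff}, the second along particle paths, and apply Lemma \ref{lem.reach}. This gives \eqref{conclusion} on $[0,t]$. Since $E(0)>0$, these bounds are strictly stronger than \eqref{apriori}, so by continuity the set is also open in $[0,T]$. Hence \eqref{conclusion} holds on all of $[0,T]$.

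A time that works for one value of $\Lambda$ works for all smaller values, so we may take $\tau(\Lambda)$ nonincreasing. Then $\T(\Lambda)=\int_\Lambda^{\Lambda+1}\tau(s)\,ds$ is positive, continuous, nonincreasing and at most $\tau(\Lambda)$.
\end{proof}

\appendix

\section{Classical Facts on Distance Functions and Sobolev Spaces}\label{app.A}

Let $\Om\subset\R^n$ be a bounded smooth domain with boundary $\Ga$. The number $\iota$ is the reach of $\Ga$ in the sense of Federer.

\begin{lemma}[{\cite[Theorems 4.8 and 4.18]{F59}, \cite[Section 14.6]{GT}}]\label{lem.geom}
Formula \eqref{federer} holds. In particular, the principal curvatures of $\Ga$ are at most $1/\iota$ in absolute value, and the two open balls of radius $\iota$ tangent to $\Ga$ at any point do not meet $\Ga$. The signed distance $d$ and the nearest point projection $\bar x=x-d\nb d$ are smooth where $|d|<\iota$. There, in operator norm,
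\[
 |\nb^2d|\ls\frac1{\iota-|d|},\qquad |\nb\bar x|\ls\frac{\iota}{\iota-|d|}.
\]
\end{lemma}

\begin{lemma}\label{lem.sob}
Let $m\gs n/2+2$ and $0\ls j,k\ls m$ be integers. With constants depending only on $n$, $m$ and upper bounds for $1/\iota$ and $\vol\Om$,
\begin{align}
 [f]_{k-1}&\lesssim\norm f_k, & \norm f_0&\lesssim\norm{\Delta f}_0 &&\text{if }f=0\text{ on }\Ga,\label{trace}\\
 \norm f_{L^\infty(\Om)}&\lesssim\norm f_{m-1}, & \norm{fg}_0&\lesssim\norm f_j\norm g_k &&\text{if }j+k\gs m-1,\label{sobO}\\
 \norm f_{C^{1/2}(\Ga)}&\lesssim[f]_{m-2}, & [fg]_0&\lesssim[f]_j[g]_k &&\text{if }j+k\gs m-2.\label{sobG}
\end{align}
The condition in each line refers to the second inequality only. The H\"older norm includes the supremum and uses geodesic distance, and in \eqref{sobG} the functions need only be defined near $\Ga$. Moreover,
\begin{equation}\label{algebra}
 \norm{fg}_k\lesssim\norm f_{m-1}\norm g_k\qquad\text{for }k\ls m-1 .
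\end{equation}
\end{lemma}

\begin{proof}
These are the usual inequalities, and we only explain why the constants are uniform. By Lemma \ref{lem.geom}, in a cylinder of size $c_n\iota$ about any of its points, $\Ga$ is a single graph of slope at most $1$. The first order trace, Sobolev and Morrey inequalities \cite[Chapters 4 and 5]{AF} are stable under bi-Lipschitz changes of variables. They therefore hold with uniform constants on $\Om$, of dimension $\ell=n$, and on $\Ga$, of dimension $\ell=n-1$.

Apply them repeatedly to the Cartesian components of $f,\nb f,\dots$, and note that the tangential gradient is bounded by the full one. It follows that the norm of order $j$ controls the $L^p$ norm whenever $2\ls p<\infty$ and $1/p\gs1/2-j/\ell$. It controls the supremum if $j>\ell/2$, and the $C^{1/2}$ norm if $j\gs(\ell+1)/2$. H\"older's inequality then gives the product bounds whenever $j+k>\ell/2$, and \eqref{algebra} follows by the Leibniz rule. Finally, if $f=0$ on $\Ga$, combine Poincar\'e's inequality $\norm f_0\ls C_n(\vol\Om)^{1/n}\norm{\nb f}_0$ with $\norm{\nb f}_0^2\ls\norm f_0\norm{\Delta f}_0$.
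\end{proof}

\section{The Estimates under Pointwise Assumptions}\label{app.B}

Hao and Luo reach their main theorem through two conditional estimates, \cite[Theorems 1.1 and 1.2]{HL14}. We did not need them, but they can be read off from the identities above. In this appendix \eqref{apriori} is not assumed.

\begin{proposition}
Let $n\in\{2,3\}$. Consider a smooth solution on $[0,T]$ with $\iota(t)>d_0$, $1/\iota(t)\ls K$, and $|\nb P|,|\nb v|\ls M$ in $\Om_t$.

\textup{(i)} With $C$ depending only on bounds for $d_0\norm{\eta'}_{L^\infty}$ and $\norm{\eta'}_{L^\infty}/K$,
\[
 E_1(t)\ls e^{CMt}E_1(0)+K^2\big(\vol\Om_0+E_0(0)\big)\big(e^{CMt}-1\big).
\]

\textup{(ii)} Suppose also that $T\ls1$, that $|\nb B|\ls M$ in $\Om_t$, and that $a\gs\varepsilon>0$ and $|\nb^2P|+|\nb_N\dot P|\ls L$ on $\Ga_t$. Then for $2\ls r\ls n+1$,
\[
 E_r(t)\ls e^{C_1t}E_r(0)+C_2\big(e^{C_1t}-1\big),
\]
where $C_1,C_2$ depend only on the cutoff, $K$, $M$, $L$, $1/\varepsilon$, $\vol\Om_0$ and $E_0(0),\dots,E_{r-1}(0)$.
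\end{proposition}

\begin{proof}
(i) For $r=1$ we have $J_1=0$, and the boundary integral in \eqref{dI} vanishes. After summation over $\pm$, the error terms in \eqref{dI} are even in $b$. Each one that is cubic in $(v,b)$ thus contains a factor $\nb v$. Hence, by Lemmas \ref{lem.nu} and \ref{lem.divcurl},
\begin{align*}
 \frac{dE_1}{dt}&\ls C\int_\Om\Big((|\nb v|+|D_t\nu|)|\nb z|^2+|\nb\nu||\nb v|\big(|b||\nb b|+|\nb P|\big)\Big)dx\\
 &\ls CM\big(E_1+K^2(\vol\Om_0+E_0)\big).
\end{align*}
Gronwall's inequality gives (i).

(ii) Let $X_r=(1+E_0+\dots+E_r)^{1/2}$. Implicit constants now depend on the cutoff, $K$, $M$, $L$, $1/\varepsilon$, $\vol\Om_0$ and $E_0$. Lemma \ref{lem.divcurl} gives $\norm z_r\lesssim X_r$. Since $\nb z$ and $\norm z_0$ are bounded, so is $z$. Thus \eqref{sup} holds, and $|D_ta|\ls L+M^2$.

We use Moser's inequality
\[
 \norm{\,|\nb^{j_1}U|\cdots|\nb^{j_l}U|\,}_0\lesssim\norm U_{L^\infty(\Om)}^{l-1}\norm U_{j_1+\dots+j_l}
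\]
from \cite[Section 13.3]{T}, transferred to $\Om$ by Stein's extension operator \cite[Chapter 5]{AF}. With $U=\nb z$ it gives $\norm{R_r}_0+\norm{\Delta P}_{r-1}\lesssim X_r$. Since $a\ls M$, Lemma \ref{lem.rellich} gives $\norm P_r+[P]_r\lesssim X_r$. The right side of \eqref{DeltaPdot} is a sum of products of components of $U=(z,\nb z,\nb P)$, with at most one further derivative in each product. Therefore $\norm{\Delta\dot P}_{r-2}\lesssim X_r$.

Now use \eqref{leibniz} and \eqref{pointwise} with $f=\dot P$. On $\Ga$ the quantities $w$, $\nb^2P$ and $\nb v$ are bounded, while $|\nb w|\lesssim1+|\nb^2\dot P|$ and $|\nb^2w|\lesssim|\nb^3\dot P|+|A_3|$. So for $1\ls k\ls r$,
\[
 [A_k]_0+[S_k]_0\lesssim X_k+[\dot P]_{k-1}+Y_k,
\]
where $Y_k=0$ for $k\ls3$ and $Y_4=\big[\,|\nb^3P|(|\nb^2\dot P|+|\nb^2v|)\,\big]_0$. As $r-1\ls3$, Lemma \ref{lem.rellich} gives $[\dot P]_{r-1}\lesssim X_r+[\dot P]_{r-2}$, and hence $[\dot P]_{r-1}\lesssim X_r$. The embedding $W^{1,1}(\Ga)\subset L^2(\Ga)$, applied to $h^2$, gives $\norm h_{L^4(\Ga)}^2\lesssim[h]_0[h]_1$. When $r=4$, it follows that $Y_4\lesssim X_3X_4$.

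With these bounds for the error terms, \eqref{dI} and \eqref{dJ} give $dE_r/dt\ls CX_{r-1}(X_{r-1}^2+E_r)$. Part (ii) follows from part (i), Gronwall's inequality and induction on $r$.
\end{proof}

\end{document}
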